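\documentclass[reqno, 11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb, tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ta}{\theta}
\newcommand{\vep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lsm}{\lesssim}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nms}[1]{\| #1 \|}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Mixed norm Strichartz estimates for indefinite forms on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the sharp $L^q_tL^r_x$ Strichartz estimates, up to $\vep$ and including the endpoint $q = 2$, for the ultrahyperbolic Schr\"odinger equation on $\T^d$ with at least two directions of each sign.
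\end{abstract}
\maketitle

\section{Introduction}
Let $Q$ be a nondegenerate quadratic form on $\R^d$ with rational coefficients, having $D$ positive and $\nu$ negative eigenvalues. After changing the sign of $Q$ we may assume that $\nu \leq D$. Let $w \leq \nu$ be its Witt index, the largest dimension of a subspace of $\Q^d$ on which $Q$ vanishes. The main example is
\begin{align}\label{model}
Q(n) = n_1^2 + \cdots + n_D^2 - n_{D + 1}^2 - \cdots - n_{d}^2,
\end{align}
for which $w = \nu$. Given an integer $N \geq 1$, a \emph{wave for $Q$} is a function
\begin{align*}
u(x, t) = \sum_{n \in \Z^d \cap [-N, N]^d}a_n e(n \cdot x + tQ(n)) \quad \text{with} \quad \sum_{n}|a_n|^2 = 1.
\end{align*}
For $2 \leq q, r \leq \infty$, define
\begin{align*}
S_{q, r}(N, Q) := \sup_{u}\nms{u}_{L^q_tL^r_x(\T^d \times [0, 1])} \quad \text{and} \quad \ta := \frac{1}{2} - \frac{1}{r},
\end{align*}
where $u$ ranges over these waves. A stationary wave and a focusing wave give
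\begin{align}\label{lower}
S_{q, r}(N, Q) \gtrsim N^{w\ta} + N^{d\ta - 2/q}.
\end{align}
The Strichartz problem is to decide for which $(q, r)$ one has
\begin{align}\label{upper}
S_{q, r}(N, Q) \lsm_{\vep} N^{\vep}(N^{\nu\ta} + N^{d\ta - 2/q}).
\end{align}
The two terms in \eqref{upper} agree on the \emph{critical line} $\frac{2}{q} = D\ta$. For $D \geq 2$ this line ends at $(q, r) = (2, \frac{2D}{D - 2})$, which plays the role of the Keel--Tao endpoint \cite{KT}.

For $q = r$, the estimate \eqref{upper} is due to Bourgain and Demeter \cite{BD15, BD17}. The factor $N^{\vep}$ was removed for supercritical exponents in \cite{KV, HH, BW}, and sharp results for particular signatures appear in \cite{GT, Wang, LZ1, LZ2}. Interpolating the diagonal estimate with trivial bounds gives \eqref{upper} when
\begin{align}\label{old}
r \leq \frac{2(D + 2)}{D} \quad \text{or} \quad q \geq \frac{2(D + 2)}{D}.
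\end{align}
In the definite case, Dasu, Jung, Li and Madrid \cite{DJLM} showed that mixed norm $l^2$ decoupling with an $\vep$ loss fails once $r > \frac{2(d + 2)}{d}$, whatever the value of $q$. As far as we know, the endpoint estimate for definite forms is open in every dimension. For indefinite forms we obtain the whole range as soon as $w \geq 2$.

\begin{thm}\label{main}
Suppose that $w \geq 2$. Then \eqref{upper} holds for all $2 \leq q, r \leq \infty$. Moreover,
\begin{align}\label{scale}
S_{q, r}(N, Q) \sim N^{d\ta - 2/q} \quad \text{if} \quad q > 2 \quad \text{and} \quad \frac{2}{q} < D\ta.
\end{align}
In particular, if $w = \nu \geq 2$, then \eqref{lower} is sharp up to a factor $N^{\vep}$ for all $2 \leq q, r \leq \infty$.
\end{thm}

The last assertion applies to \eqref{model} whenever $\nu \geq 2$. An indefinite rational form in five or more variables is isotropic \cite[Chapter IV]{Serre}. It follows that $w = \nu$ for every $Q$ with $D - \nu \geq 3$, and that $w \geq 2$ for every $Q$ with $\nu \geq 2$ and $d \geq 7$. At the endpoint, Theorem \ref{main} and a dyadic decomposition show that the solution with initial datum $f$ satisfies
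\begin{align}\label{endpoint}
\nms{u}_{L^2_tL^{\frac{2D}{D - 2}}_x(\T^d \times [0, 1])} \lsm_{s} \nms{f}_{H^s(\T^d)} \quad \text{for all } s > \frac{\nu}{D},
\end{align}
and \eqref{lower} rules out $s < \nu/D$. The diagonal estimate and H\"older's inequality give \eqref{endpoint} only for $s > (\nu + 2)/D$.

Figure \ref{fig} shows the exponents not covered by \eqref{old}. Bounds for the kernel of the propagator reach some of them, and are especially effective when $d = 2\nu$ (see \cite{GT, LZ2}). We know of no earlier proof of \eqref{endpoint} for any form with $d > 2\nu$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=8]
\fill[gray!30] (0, 1/3) rectangle (1/3, 1/2);
\draw[->, thick] (0, 0) -- (0.6, 0) node[below] {$\frac{1}{r}$};
\draw[->, thick] (0, 0) -- (0, 0.6) node[left] {$\frac{1}{q}$};
\draw (0, 1/2) node[left] {$\frac{1}{2}$} -- (1/2, 1/2) -- (1/2, 0) node[below] {$\frac{1}{2}$};
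\draw[dashed] (0, 0) -- (1/2, 1/2);
\draw[very thick] (1/2, 0) -- (1/4, 1/2);
\fill (1/4, 1/2) circle[radius=0.007] node[above] {\small $(\frac{D - 2}{2D}, \frac{1}{2})$};
\fill (1/3, 1/3) circle[radius=0.007];
\end{tikzpicture}
\caption{The critical line (bold) for $D = 4$. The complement of \eqref{old} is shaded.}\label{fig}
\end{figure}

In Lorentzian signature the same method enlarges \eqref{old}, but for $d \geq 3$ it stops short of the endpoint.

\begin{prop}\label{lorentz}
Suppose that $w = \nu = 1$. Then \eqref{upper} holds if $r \leq \frac{2d}{d - 2}$ or $q \geq \frac{2d}{d - 1}$. If \eqref{upper} holds for the form \eqref{model} with $\nu = 1$, $d \geq 3$ and some pair $(q, r)$ with $\frac{2}{q} \geq (d - 1)\ta$, then for this pair the sum of $d - 2$ squares has Strichartz constant $O_{\vep}(N^{\vep})$.
\end{prop}

Since $\frac{2d}{d - 2}$ is the decoupling exponent in $d - 2$ variables, extending the Lorentzian range along the critical line would require a definite estimate beyond the range of \cite{DJLM}. We do not treat general irrational forms. When $w < \nu$, a gap also remains between \eqref{lower} and \eqref{upper} for $\frac{2}{q} > D\ta$.

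If $Q$ is constant on the frequencies of $u$, then $|u|$ does not depend on $t$. The case $q = 2$ of Theorem \ref{main} therefore gives a discrete restriction theorem for quadrics.

\begin{cor}\label{quadric}
Suppose that $w \geq 2$. For $2 \leq r \leq \infty$ we have, uniformly in $\lambda$,
\begin{align*}
\Big\|\sum_{\substack{n \in \Z^d \cap [-N, N]^d\\ Q(n) = \lambda}}a_n e(n \cdot x)\Big\|_{L^r(\T^d)} \lsm_{\vep} N^{\vep}\big(N^{\nu(\frac{1}{2} - \frac{1}{r})} + N^{\frac{d - 2}{2} - \frac{d}{r}}\big)\Big(\sum_{n}|a_n|^2\Big)^{1/2}.
\end{align*}
If $w = \nu$, neither exponent can be lowered in an estimate that is uniform in $\lambda$.
\end{cor}

With $\nu = 0$ this inequality would be Bourgain's conjecture on eigenfunctions of the torus \cite{B93b}; see also \cite[Conjecture 1]{CHP}.

We prove the lower bounds in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. The main step is to add a hyperbolic plane $\xi\eta$ to a given form. Once $\eta$ is fixed, the evolution in the new variables is a translation with velocity $\eta$. The wave then splits into waves for the smaller form, each carried by a line in space-time, and the mass on each line is conserved. The Hausdorff--Young inequality in $\eta$ separates the overlap of the lines from the size of the waves they carry (Proposition \ref{plane}). The overlap is bounded outside a small set of times (Proposition \ref{overlap}). Two applications of this step turn the diagonal estimate for a definite form in $D - 2$ variables into the endpoint estimate.

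Slicing along an isotropic direction so as to expose a Kakeya problem was used over finite fields by Lewko \cite{Lewko}, following Mockenhaupt and Tao \cite{MT}. Our proof of Proposition \ref{overlap} adapts Bourgain's level set argument with truncated divisor functions \cite{B89, B93a}.

\subsection*{Notation}
We write $e(t) := e^{2\pi it}$ and $\T := \R/\Z$, and $\nms{x}$ is the distance from $x \in \R$ to $\Z$. The notation $X \lsm Y$ means $X \leq CY$, and $X \sim Y$ means $X \lsm Y \lsm X$. Constants may depend on the forms, the Lebesgue exponents and any subscripted parameters, but never on $N$ or on the coefficients of a wave. We abbreviate $\nms{u(t)}_r := \nms{u(\cdot, t)}_{L^r_x}$, and for a function $b$ of time alone, $\nms{b}_{p} := \nms{b}_{L^p([0, 1])}$. The exponent dual to $r$ is $r'$. An expression $(\sum_{\ell} c_{\ell}^2b_{\ell}^p)^{1/p}$ is read as $\max_{\ell}b_{\ell}$ when $p = \infty$. A wave in zero spatial variables is a constant of modulus one.

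\section{Proof of the lower bounds}\label{sec:lower}
In this section $c > 0$ denotes a small constant depending on $Q$.

\subsection{The focusing wave}
Take all the $a_n$ equal. If $|x| \leq c/N$ and $0 \leq t \leq c/N^2$, then each exponential has real part at least $1/2$, so $|u(x, t)| \gtrsim N^{d/2}$. Hence
$$S_{q, r}(N, Q) \gtrsim N^{d/2 - d/r - 2/q} = N^{d\ta - 2/q}.$$

\subsection{The stationary wave}\label{sec:stationary}
Choose $g_1, \ldots, g_w \in \Z^d$ spanning a $w$-dimensional subspace on which $Q$ vanishes. Let $a_n$ be constant on $\{\sum_i m_ig_i : m_i \in \Z,\ |m_i| \leq cN\}$ and zero elsewhere. Then $u$ is independent of $t$, and $|u| \gtrsim N^{w/2}$ if $\nms{g_i \cdot x} \leq c/N$ for all $i$. The map $x \mapsto (g_i \cdot x)_i$ is a surjective homomorphism from $\T^d$ to $\T^w$, so these $x$ form a set of measure $\sim N^{-w}$. Thus $\nms{u(t)}_r \gtrsim N^{w\ta}$, which completes the proof of \eqref{lower}.

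\subsection{Sharpness of Corollary \ref{quadric}}
The stationary wave has frequencies on the quadric $Q = 0$, which accounts for the first term. For the second, $Q$ takes $O(N^2)$ values on $\Z^d \cap [-N, N]^d$, so some value $\lambda$ is taken $\gtrsim N^{d - 2}$ times. With equal coefficients of $l^2$ norm one on this level set, the sum has modulus $\gtrsim N^{(d - 2)/2}$ for $|x| \leq c/N$. Its $L^r$ norm is therefore $\gtrsim N^{(d - 2)/2 - d/r}$.

\section{Proof of the upper bounds in Theorem \ref{main}}\label{sec:upper}

\subsection{Reduction to one spatial exponent}\label{sec:interp}
It is enough to prove the following.

\begin{prop}\label{key}
If $w \geq 2$, $r = \frac{2D}{D - 2}$ and $2 < q < \frac{2D}{D - 1}$, then $S_{q, r}(N, Q) \lsm N^{d/D - 2/q}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{key}]
Every wave has $\nms{u(t)}_2 = 1$. This settles the case $\ta = 0$ and, by Bernstein's inequality, the case $q = \infty$.

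Next let $2 < q < \infty$ and $\frac{2}{q} < D\ta$. Choose $q_0$ with $2 < q_0 < \min(q, \frac{2D}{D - 1})$, so close to $2$ that $\alpha := q_0/q \leq D\ta$. Define $\tilde{r} \leq r$ by $\frac{1}{2} - \frac{1}{\tilde{r}} = \frac{\alpha}{D}$. By H\"older's inequality and Proposition \ref{key},
\begin{align*}
\nms{u}_{L^q_tL^{\tilde{r}}_x} \leq \nms{u}_{L^{q_0}_tL^{2D/(D - 2)}_x}^{\alpha}\nms{u}_{L^{\infty}_tL^2_x}^{1 - \alpha} \lsm N^{d\alpha/D - 2/q}.
\end{align*}
Passing from $\tilde{r}$ to $r$ by Bernstein's inequality costs $N^{d(\ta - \alpha/D)}$. Together with \eqref{lower}, this proves \eqref{scale}.

Finally, let $q < \infty$ and $\ta > 0$ be arbitrary. Choose $\tilde{q}$ so that $2/\tilde{q}$ is smaller than $\min(2/q, D\ta)$ by at most $\vep$. Then $\tilde{q} > q \geq 2$, and H\"older's inequality in time and \eqref{scale} give
$$S_{q, r}(N, Q) \leq S_{\tilde{q}, r}(N, Q) \lsm_{\vep} N^{d\ta - \min(2/q, D\ta) + \vep}.$$
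Since $d - D = \nu$, this is \eqref{upper}.
\end{proof}

\subsection{Reduction to two hyperbolic planes}\label{sec:normal}
We first check that a rational change of basis is harmless. Suppose that $Q \circ G_0 = Q_0$, where $G_0 \in GL_d(\Q)$ and $Q_0$ has integer coefficients. Choose a positive integer $g$ so that $G := gG_0$ is an integer matrix. Split the frequencies of a wave for $Q$ into the finitely many cosets $n_0 + G\Z^d$. For $n = n_0 + Gm$ we have
\begin{align*}
n \cdot x + tQ(n) = n_0 \cdot x + tQ(n_0) + m \cdot G^T(x + t\nabla Q(n_0)) + g^2tQ_0(m).
\end{align*}
For each $t$, the map $x \mapsto G^T(x + t\nabla Q(n_0))$ preserves the Haar measure of $\T^d$. Also, waves for $Q_0$ are $1$-periodic in time. Therefore
\begin{align}\label{basis}
S_{q, r}(N, Q) \lsm S_{q, r}(CN, Q_0)
\end{align}
for an integer $C$ depending on $G$.

For the rest of the paper, $P(\zeta) = \sum_{i = 1}^{k}\gamma_i\zeta_i^2$ is a form in $k \geq 0$ variables with positive integer coefficients, and
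\begin{align*}
Q_1 := \xi_1\eta_1 + P(\zeta), \qquad Q_2 := \xi_2\eta_2 + \xi_1\eta_1 + P(\zeta).
\end{align*}
If $w \geq 2$, we can split off two hyperbolic planes from $Q$ over $\Q$ and diagonalize the remainder. So we may take $Q_0 = Q_2 - P'(z)$, where $k = D - 2$ and $P'$ is a positive definite form in $\nu - 2$ variables.

Write a wave for $Q_0$ as $u = \sum_z e(z \cdot x'' - tP'(z))u_z(x', t)$, where each $u_z$ is a multiple of a wave for $Q_2$. We apply the Hausdorff--Young inequality in $x''$, then Minkowski's inequality (note that $r' \leq q, r$), and then H\"older's inequality in $z$. This gives
\begin{align*}
\nms{u}_{L^q_tL^r_x} \leq \Big(\sum_z\nms{u_z}_{L^q_tL^r_x}^{r'}\Big)^{1/r'} \leq (2N + 1)^{(\nu - 2)\ta}S_{q, r}(N, Q_2).
\end{align*}
From now on we fix
\begin{align}\label{fixr}
r = \frac{2(k + 2)}{k}, \qquad \ta = \frac{1}{k + 2},
\end{align}
with $r = \infty$ if $k = 0$. Since $k + 2 = D$, Proposition \ref{key} has been reduced to the estimate
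\begin{align}\label{target}
S_{q, r}(N, Q_2) \lsm N^{2\ta + 1 - 2/q} \quad \text{for} \quad 2 < q < \frac{2(k + 2)}{k + 1}.
\end{align}

\subsection{The definite part}
We quote one result, due to Killip and Vi\c{s}an \cite[Theorem 1.1]{KV} and based on the decoupling theorem of \cite{BD15}. For any diagonal positive definite form $P$ in $k \geq 1$ variables,
\begin{align}\label{KV}
S_{p, p}(N, P) \lsm N^{\frac{k}{2} - \frac{k + 2}{p}} \quad \text{if} \quad p > \frac{2(k + 2)}{k}.
\end{align}

\begin{lemma}\label{definite}
For $0 < \sigma < 1$ we have $S_{r/\sigma, r}(N, P) \lsm N^{(1 - \sigma)k\ta}$. In particular, $S_{r, r}(N, P) \lsm_{\vep} N^{\vep}$.
\end{lemma}
\begin{proof}
This is trivial if $k = 0$. Otherwise let $q = r/\sigma$, so that $2/q = \sigma k\ta$. Put $\alpha = 2\ta + 2/q \in (0, 1)$ and $p = \alpha q$. Then
\begin{align*}
\frac{1}{r} = \frac{\alpha}{p} + \frac{1 - \alpha}{2} \quad \text{and} \quad \alpha\Big(\frac{k}{2} - \frac{k + 2}{p}\Big) = (1 - \sigma)k\ta > 0.
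\end{align*}
So \eqref{KV} applies at $p$, and the first claim follows from $\nms{v}_{L^q_tL^r_x} \leq \nms{v}_{L^p_{x, t}}^{\alpha}\nms{v}_{L^{\infty}_tL^2_x}^{1 - \alpha}$. For the second, use H\"older's inequality in time with $\sigma$ close to $1$.
\end{proof}

\subsection{Adding a hyperbolic plane}
Let $M := 4N$ and $\om(x) := (1 + N\nms{x})^{-2}$. A \emph{line} is a pair $\ell = (\eta, j)$ with $\eta \in \Z \cap [-N, N]$ and $j \in \Z/M\Z$. To it we attach the function
$$\om_{\ell}(x, t) := \om(x + \eta t - j/M), \qquad x \in \T.$$
We will use the elementary bounds
\begin{align}\label{omega}
\sum_j\om\Big(x - \frac{j}{M}\Big) \lsm 1, \qquad \sum_j\om\Big(x - \frac{j}{M}\Big)\om\Big(x' - \frac{j}{M}\Big) \lsm \om(x - x'), \qquad \nms{\om}_{L^s(\T)} \lsm N^{-1/s},
\end{align}
where $1 \leq s \leq \infty$. The second follows from the first, because $j/M$ is at distance at least $\nms{x - x'}/2$ from one of $x$ and $x'$.

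A \emph{weight} is a family of numbers $c_{\ell} \geq 0$ with $\sum_{\ell}c_{\ell}^2 = 1$. Given a weight and a family $b = (b_{\ell})$ of nonnegative numbers, define
\begin{align*}
\rho(t) &:= \sup_{x \in \T}\sum_{\ell}c_{\ell}\om_{\ell}(x, t),\\
\mc{T}_t[b] &:= N^{1/2}\Big\|\Big(\sum_{\eta}\Big(\sum_jc_{\eta, j}b_{\eta, j}\om_{\eta, j}(x, t)\Big)^{r'}\Big)^{1/r'}\Big\|_{L^r_x(\T)}.
\end{align*}
The function $\rho$ is continuous and $1$-periodic, and $\mc{T}_t$ is subadditive in $b$. The proof of \eqref{target} rests on the next two propositions.

\begin{prop}\label{plane}
Let $Q'$ be any quadratic form and let $u$ be a wave for $\xi\eta + Q'$. There are a weight $(c_{\ell})$ and waves $v_{\ell}$ for $Q'$ such that, for all $t$,
\begin{align}\label{plane1}
\nms{u(t)}_r \lsm \mc{T}_t\big[(\nms{v_{\ell}(t)}_r)_{\ell}\big].
\end{align}
Moreover, for every weight, every $b$ and every $2 \leq p \leq r$,
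\begin{align}\label{plane2}
\mc{T}_t[b] \lsm N^{\ta + \frac{1}{p} - \frac{1}{r}}\rho(t)^{1 - \frac{2}{p}}\Big(\sum_{\ell}c_{\ell}^2b_{\ell}^p\Big)^{1/p}.
\end{align}
\end{prop}

\begin{prop}\label{overlap}
There is an absolute constant $C_0$ such that, for every weight and every $2 < s < \infty$,
$$\nms{\rho 1_{\{\rho > C_0\}}}_s \lsm_s N^{\frac{1}{2} - \frac{2}{s}}.$$
In particular, $\nms{\rho}_4 \lsm 1$.
\end{prop}

Both are proved at the end of this section. Combining \eqref{plane2} with H\"older's inequality in time and the bound $\nms{\rho}_4 \lsm 1$ gives the following.

\begin{cor}\label{gain}
Let $2 \leq p \leq r$ and $\frac{1}{q} = \frac{1}{4} + \frac{1}{2p}$. For every weight and all measurable functions $b_{\ell}(t) \geq 0$,
$$\nms{\mc{T}_t[b(t)]}_{q} \lsm N^{\ta + \frac{1}{p} - \frac{1}{r}}\max_{\ell}\nms{b_{\ell}}_p.$$
\end{cor}

No single choice of $p$ in Corollary \ref{gain} is enough for \eqref{target}. Stationary waves for $Q_1$ call for $p = r$, while focusing waves call for $p$ near $2$. The next lemma separates the two behaviors.

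\begin{lemma}\label{split}
If $v$ is a wave for $Q_1$, then $\nms{v(t)}_r = A(t) + B(t)$, where $A, B \geq 0$ and
\begin{align*}
\nms{A}_r \lsm_{\vep} N^{\ta + \vep}, \qquad \nms{B}_p \lsm N^{1 - 2/p} \quad \text{for all } 2 < p < \infty.
\end{align*}
\end{lemma}
\begin{proof}
Apply Proposition \ref{plane} with $Q' = P$ and exponent $r$ in \eqref{plane2}. We obtain
\begin{align*}
\nms{v(t)}_r \lsm N^{\ta}\rho(t)^{2\ta}W(t), \qquad W(t) := \Big(\sum_{\ell}c_{\ell}^2\nms{v_{\ell}(t)}_r^r\Big)^{1/r},
\end{align*}
where the $v_{\ell}$ are waves for $P$. By Minkowski's inequality and Lemma \ref{definite}, we have $\nms{W}_r \lsm_{\vep} N^{\vep}$ and $\nms{W}_{r/\sigma} \lsm N^{(1 - \sigma)k\ta}$ for $0 < \sigma < 1$.

Let $A$ and $B$ be the restrictions of $\nms{v(t)}_r$ to $\{\rho \leq C_0\}$ and $\{\rho > C_0\}$. The bound for $A$ follows at once. For $B$, take $\sigma = 2/p$ and observe that $\frac{1}{p} = \frac{2\ta}{p} + \frac{\sigma}{r}$. H\"older's inequality and Proposition \ref{overlap} give
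\begin{align*}
\nms{B}_p \lsm N^{\ta}\nms{\rho 1_{\{\rho > C_0\}}}_p^{2\ta}\nms{W}_{r/\sigma} \lsm N^{\ta + 2\ta(\frac{1}{2} - \frac{2}{p}) + (1 - \frac{2}{p})k\ta} = N^{1 - 2/p},
\end{align*}
since $(k + 2)\ta = 1$.
\end{proof}

\begin{proof}[Proof of \eqref{target}]
Let $q_1 := \frac{2(k + 2)}{k + 1}$, so that $\frac{1}{q_1} = \frac{1}{4} + \frac{1}{2r}$. Given $2 < q < q_1$, define $p$ by $\frac{1}{q} = \frac{1}{4} + \frac{1}{2p}$. Then $2 < p < r$.

Let $u$ be a wave for $Q_2$. Apply Proposition \ref{plane} with $Q' = Q_1$, and use Lemma \ref{split} to write $\nms{v_{\ell}(t)}_r = A_{\ell}(t) + B_{\ell}(t)$. By subadditivity,
$$\nms{u(t)}_r \lsm \mc{T}_t[A(t)] + \mc{T}_t[B(t)].$$
Corollary \ref{gain} with exponent $r$ gives
\begin{align*}
\nms{\mc{T}_t[A(t)]}_q \leq \nms{\mc{T}_t[A(t)]}_{q_1} \lsm_{\vep} N^{2\ta + \vep}.
\end{align*}
The same corollary with exponent $p$ gives
\begin{align*}
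\nms{\mc{T}_t[B(t)]}_q \lsm N^{\ta + \frac{1}{p} - \frac{1}{r}}N^{1 - \frac{2}{p}} = N^{2\ta + \frac{1}{2} - \frac{1}{p}} = N^{2\ta + 1 - \frac{2}{q}}.
\end{align*}
Taking $\vep = 1 - 2/q$ finishes the proof.
\end{proof}

To complete the proof of Theorem \ref{main}, we are left with Propositions \ref{plane} and \ref{overlap}.

\subsubsection{Proof of Proposition \ref{plane}}
Let $x_1$, $x_2$ and $y$ be the variables dual to $\xi$, $\eta$ and the variables $n$ of $Q'$. Then
\begin{align*}
u = \sum_{\eta}e(\eta x_2)F_{\eta}(x_1 + \eta t, y, t), \qquad F_{\eta}(x, y, t) := \sum_{\xi, n}a_{\xi, \eta, n}e(\xi x + n \cdot y + tQ'(n)).
\end{align*}
For $\ell = (\eta, j)$, set
$$c_{\ell}^2 := \frac{1}{M}\sum_n\Big|\sum_{\xi}a_{\xi, \eta, n}e(\xi j/M)\Big|^2.$$
This is a weight, by orthogonality on $\Z/M\Z$. Furthermore, $F_{\eta}(j/M, y, t) = M^{1/2}c_{\ell}v_{\ell}(y, t)$ for a wave $v_{\ell}$ for $Q'$, which we choose arbitrarily if $c_{\ell} = 0$.

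Let $V$ be the de la Vall\'ee Poussin kernel with $\wh{V}(m) = 1$ for $|m| \leq N$ and $\wh{V}(m) = 0$ for $|m| \geq 2N$. It satisfies $|V| \lsm N\om$. Since $F_{\eta}$ has degree at most $N$ in $x$ and $M = 4N$, we have
$$F_{\eta}(x, y, t) = \frac{1}{M}\sum_jF_{\eta}(j/M, y, t)V(x - j/M).$$
Consequently
\begin{align}\label{sample}
\nms{F_{\eta}(x_1 + \eta t, y, t)}_{L^r_y} \lsm N^{1/2}\sum_jc_{\eta, j}\nms{v_{\eta, j}(t)}_r\,\om_{\eta, j}(x_1, t).
\end{align}
The Hausdorff--Young inequality in $x_2$ and Minkowski's inequality in $y$ give
\begin{align*}
\nms{u(x_1, x_2, y, t)}_{L^r_{x_2, y}} \leq \Big(\sum_{\eta}\nms{F_{\eta}(x_1 + \eta t, y, t)}_{L^r_y}^{r'}\Big)^{1/r'}.
\end{align*}
Inserting \eqref{sample} and taking the $L^r$ norm in $x_1$ proves \eqref{plane1}.

We turn to \eqref{plane2}, which is immediate if $p = r = \infty$. For finite $p$, fix $t$ and define the following functions of $x$, where $\ell = (\eta, j)$ in each sum:
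\begin{align*}
X_{\eta} := \sum_jc_{\ell}b_{\ell}\om_{\ell}, \qquad Y_{\eta} := \sum_jc_{\ell}\om_{\ell}, \qquad Z_{\eta} := \sum_jc_{\ell}^2b_{\ell}^p\om_{\ell}.
\end{align*}
We have $c_{\ell}b_{\ell}\om_{\ell} = (c_{\ell}\om_{\ell})^{1 - 2/p}(c_{\ell}^2b_{\ell}^p\om_{\ell})^{1/p}\om_{\ell}^{1/p}$. So H\"older's inequality in $j$ and \eqref{omega} give $X_{\eta} \lsm Y_{\eta}^{1 - 2/p}Z_{\eta}^{1/p}$. Now $r' \leq p'$, $\frac{1}{p'} = (1 - \frac{2}{p}) + \frac{1}{p}$ and $\sum_{\eta}Y_{\eta} \leq \rho(t)$. Two uses of H\"older's inequality in $\eta$ therefore give
\begin{align*}
\Big(\sum_{\eta}X_{\eta}^{r'}\Big)^{1/r'} \lsm N^{\frac{1}{p} - \frac{1}{r}}\Big(\sum_{\eta}X_{\eta}^{p'}\Big)^{1/p'} \lsm N^{\frac{1}{p} - \frac{1}{r}}\rho(t)^{1 - \frac{2}{p}}\Big(\sum_{\eta}Z_{\eta}\Big)^{1/p}.
\end{align*}
By the triangle inequality in $L^{r/p}$ and \eqref{omega},
$$\Big\|\Big(\sum_{\eta}Z_{\eta}\Big)^{1/p}\Big\|_{L^r_x} \lsm N^{-1/r}\Big(\sum_{\ell}c_{\ell}^2b_{\ell}^p\Big)^{1/p}.$$
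Since $N^{1/2}N^{-1/r} = N^{\ta}$, this proves \eqref{plane2}. \qed

\subsubsection{Proof of Proposition \ref{overlap}}
The Cauchy--Schwarz inequality and \eqref{omega} give $\rho^2 \lsm N$. We will show that
\begin{align}\label{tail}
|\{t \in \T : \rho(t) > \lambda\}| \lsm_{\vep} N^{-2}(N/\lambda^2)^{1 + \vep} \quad \text{for all } \lambda \geq C_0.
\end{align}
This suffices: choose $\vep$ with $2 + 2\vep < s$, multiply \eqref{tail} by $\lambda^s$, and sum over $\lambda = 2^iC_0 \lsm N^{1/2}$, $i \geq 0$, to get $\int\rho^s1_{\{\rho > C_0\}} \lsm N^{s/2 - 2}$.

Let $E := \{\rho > \lambda\}$, which we may assume to be nonempty. For $t \in E$, let $x(t)$ be the first point in a fixed enumeration of $\Q/\Z$ at which $\sum_{\ell}c_{\ell}\om_{\ell}(x, t) > \lambda$. This choice is measurable. Integrating over $E$, applying the Cauchy--Schwarz inequality in $\ell$, and summing in $j$ by \eqref{omega}, we find that
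\begin{align}\label{TT}
\lambda^2|E|^2 \leq \sum_{\ell}\Big(\int_E\om_{\ell}(x(t), t)\, dt\Big)^2 \lsm \int_E\int_E\kappa(t - t')\, dt\, dt',
\end{align}
where
$$\kappa(\tau) := \sup_{z \in \T}\sum_{|\eta| \leq N}\om(z + \eta\tau).$$

By Dirichlet's theorem, $\tau = a/h + \beta$ with $\gcd(a, h) = 1$, $1 \leq h \leq 8N$ and $|\beta| \leq 1/(8Nh)$. We claim that
\begin{align}\label{kernel}
\kappa(\tau) \lsm 1 + \frac{N}{h}\min\Big(1, \frac{1}{N^2|\beta|}\Big).
\end{align}
To see this, sort $\eta$ into residue classes modulo $h$. Each class has $O(N/h)$ elements, and $|\eta\beta| \leq 1/(8h)$. The points $z + \eta a/h$ run over a coset of $\frac{1}{h}\Z/\Z$, so at most one class has $\nms{z + \eta a/h} < 1/(2h)$. In the other classes $\nms{z + \eta\tau} \geq \frac{3}{4}\nms{z + \eta a/h}$, and their total contribution is
$$\lsm \frac{N}{h}\sum_{i \geq 1}\Big(\frac{h}{Ni}\Big)^2 \lsm 1.$$
In the exceptional class, the points $z + \eta\tau$ are $h|\beta|$-separated in $\T$. That class contributes $\lsm \min(N/h, 1 + (Nh|\beta|)^{-1})$, and \eqref{kernel} follows.

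Fix a Schwartz function $\phi \geq 1_{[-1, 1]}$ with $\wh{\phi}$ supported in $[-1, 1]$. For a parameter $1 \leq R \leq N$, put
\begin{align*}
\Psi(\tau) := \sum_{L}\sum_{1 \leq h \leq R/L}\frac{N}{hL}\sum_{a \in \Z}\phi\Big(\frac{N^2}{L}\Big(\tau - \frac{a}{h}\Big)\Big),
\end{align*}
where $L$ runs over the powers of two in $[1, R]$. Then
\begin{align}\label{majorant}
\kappa \lsm N/R + \Psi.
\end{align}
Indeed, let $L \geq 1$ be the least power of two with $N^2|\beta| \leq L$. Then \eqref{kernel} gives $\kappa(\tau) \lsm 1 + N/(hL)$. This is $\lsm N/R$ if $hL > R$, and $\lsm 1 + \Psi(\tau)$ otherwise.

The Fourier coefficients of $\Psi$ are
\begin{align*}
\wh{\Psi}(m) = \frac{1}{N}\sum_L\wh{\phi}\Big(\frac{Lm}{N^2}\Big)\#\{1 \leq h \leq R/L : h \mid m\}.
\end{align*}
Thus $|\wh{\Psi}(0)| \lsm R/N \leq N/R$, and $\wh{\Psi}(m) = 0$ for $|m| > N^2$. For the remaining $m$ we have $|\wh{\Psi}(m)| \lsm N^{-1}\log(2R)\Delta(m)$, where $\Delta(m)$ counts the divisors of $m$ in $[1, R]$. For an integer $\mu \geq 2$, the divisor bound gives
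\begin{align*}
\sum_{0 < |m| \leq N^2}\Delta(m)^{\mu} \leq \sum_{1 \leq h_1, \ldots, h_{\mu} \leq R}\frac{2N^2}{\operatorname{lcm}(h_1, \ldots, h_{\mu})} \leq 2N^2\sum_{1 \leq n \leq R^{\mu}}\frac{\#\{h \geq 1 : h \mid n\}^{\mu}}{n} \lsm_{\mu} N^2R.
\end{align*}
By the Hausdorff--Young inequality, $\nms{\wh{1_E}}_{l^{2\mu'}}^2 \leq |E|^{1 + 1/\mu}$. Using H\"older's inequality and $\log(2R) \lsm_{\mu} R^{1/\mu}$, we obtain
\begin{align*}
\sum_{m \neq 0}|\wh{\Psi}(m)||\wh{1_E}(m)|^2 \lsm_{\mu} N^{-1}R^{2/\mu}|E|(N^2|E|)^{1/\mu}.
\end{align*}
Together with \eqref{TT} and \eqref{majorant}, this shows that
\begin{align}\label{absorb}
\lambda^2|E|^2 \leq K\frac{N}{R}|E|^2 + C_{\mu}N^{-1}R^{2/\mu}|E|(N^2|E|)^{1/\mu}.
\end{align}
Here $K$ is an absolute constant, which we enlarge so that also $\rho^2 \leq KN$.

Set $C_0 := (2K)^{1/2}$ and $R := 2KN/\lambda^2$. Then $R \leq N$ because $\lambda \geq C_0$, and $R \geq 1$ because $E$ is nonempty. The first term on the right of \eqref{absorb} is now half of the left side. Absorbing it, we get
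$$(N^2|E|)^{1 - 1/\mu} \lsm_{\mu} R^{1 + 2/\mu}.$$
Taking $\mu$ large gives \eqref{tail}. \qed

\section{Proof of Proposition \ref{lorentz}}

\subsection{The estimate}
If $w = \nu = 1$, then $Q$ is equivalent over $\Q$ to a form $Q_1$ with $k = d - 2$. By \eqref{basis} we may assume that $Q = Q_1$. With $r$ and $\ta$ as in \eqref{fixr}, we have $r = \frac{2d}{d - 2}$ and $\ta = \frac{1}{d}$. Apply Proposition \ref{plane} with $Q' = P$, then Corollary \ref{gain} with $p = r$, and then Lemma \ref{definite}. The result is
\begin{align*}
S_{\frac{2d}{d - 1}, \frac{2d}{d - 2}}(N, Q_1) \lsm_{\vep} N^{\frac{1}{d} + \vep}.
\end{align*}
Since $D = d - 1$, this is \eqref{upper} at a point of the critical line.

We now let $r$ vary again, with $\ta = \frac{1}{2} - \frac{1}{r}$. Interpolation with the $L^{\infty}_tL^2_x$ identity gives \eqref{upper} on the part of the critical line where $q \geq \frac{2d}{d - 1}$, or equivalently $r \leq \frac{2d}{d - 2}$. From this segment, Bernstein's inequality lets us increase $r$, and H\"older's inequality lets us decrease $q$. The pairs so obtained are exactly those in the statement.

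\subsection{The implication for definite forms}
Let $Q$ be the form \eqref{model} with $\nu = 1$, and let $v$ be a wave for $n_1^2 + \cdots + n_{d - 2}^2$. Then
$$u(x, t) := v(x_1, \ldots, x_{d - 2}, t)\,(2N + 1)^{-1/2}\sum_{|m| \leq N}e(m(x_{d - 1} + x_d))$$
is a wave for $Q$. As in Section \ref{sec:stationary}, we have $\nms{u(t)}_r \gtrsim N^{\ta}\nms{v(t)}_r$. When $\frac{2}{q} \geq (d - 1)\ta$, the right side of \eqref{upper} is $\lsm N^{\ta + \vep}$. Hence \eqref{upper} implies $\nms{v}_{L^q_tL^r_x} \lsm_{\vep} N^{\vep}$. \qed

\end{document}
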